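\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\al}{\alpha}
\newcommand{\vv}{\mathsf{v}}
\newcommand{\ind}{\mathbf{1}}

\title{Solvability and asymptotic first exit times of the Chafee-Infante equation with cylindrical L\'evy noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We force the Chafee-Infante equation on a cube of any dimension by independent symmetric L\'evy processes in its eigenmodes. The approximations with finitely many forced modes converge to a solution if the noise takes values in $H^{-1}$, and they forget their initial state instantly otherwise. In the bistable case with regularly varying noise in $H^{-1}$, the exit time from the full domain of attraction is asymptotically exponential, with a rate given by the first mode alone. On the interval, $\al$-stable noise of equal strength in all modes leads to exit times of order $\e^{-\al}$ if $\al>1$, and to collapse to zero if $\al\le1$.
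\end{abstract}

\section{Introduction}

Heavy-tailed forcing was proposed in \cite{Dit99} as a mechanism for the abrupt climate changes recorded in ice cores. For one-dimensional diffusions with noise of intensity $\e$ and tail index $\al$, transitions take a time of order $\e^{-\al}$ (\cite{IP06}, \cite{IP08}). Debussche, H\"ogele and Imkeller (\cite{DHI11}, \cite{DHI13}) carried this law over to the Chafee-Infante equation, an energy balance model with heat transport. It was extended to multiplicative noise and general reaction terms in \cite{Ho19}, and examined numerically for the Ghil-Sellers model in \cite{LSM22}. The theorems for partial differential equations assume noise with values in $H^1_0(0,1)$ and concern reduced domains of attraction. Their Gaussian model \cite{FJL82} deals with a much rougher noise, which forces all eigenmodes independently and equally. This article treats the L\'evy counterpart of that noise.

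Let $L=\sum_kL_ke_k$, where the $e_k$ are the eigenfunctions of the Laplacian and the $L_k$ are independent symmetric L\'evy processes. The first question is whether the cubic equation has a solution. For stable $L_k$, Lipschitz drifts are treated in \cite{PZ11}, and the cubic drift in \cite{Xu13} under a condition which places $L$ in $H^1$. The theory of dissipative systems in \cite{PZ07} and \cite{BP25} needs a stochastic convolution with regular paths in a function space. For identically distributed stable $L_k$ this convolution has no c\`adl\`ag version even in $L^2$ (\cite{BGIPPZ}).

We show that in every dimension, and for arbitrary symmetric $L_k$, the approximations have a limit which depends on its initial state if and only if $L$ takes values in $H^{-1}$. We then solve the exit problem for regularly varying noise in $H^{-1}$ which charges the first mode. The result holds for the full domain of attraction, uniformly in the number of forced modes, and it needs no assumption on the noise near the separatrix.

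For identically distributed $\al$-stable $L_k$ on the interval, the threshold is $\al=1$. It cannot be seen in the linear equation, which has a function-valued solution for all $\al\in(0,2)$. Nor is it the threshold for integrability of the cubic term: for $1<\al\le3/2$ our solution has a cube which is not integrable in space and time. The reason for the value $1$ is the following. A jump $ze_k$ dies out in a time of order $k^{-2}$. Its cube oscillates and does not force the low modes, but its square damps them by an amount of order $z^2/k^2$. The total damping is finite precisely for noise in $H^{-1}$. In climatological terms, small-scale extremes can weaken a climate state, or erase it if they are too frequent, but a single one never reverses it.

Three ideas are taken from earlier work. The separation of large and small jumps goes back to \cite{IP06}. The subtraction of an explicit rough part of the solution follows \cite{DD03}; here we subtract a nonlinear profile for each jump, and an off-diagonal cube takes the place of the Wick cube. That rough noise acts as a damping was shown for Gaussian white noise in dimension two in \cite{HRW12}, by means of Wick products. Our proof of damping uses Bessel's inequality on Poisson space instead. Section~\ref{s2} states the results, Section~\ref{s3} constructs the solution, Section~\ref{s4} proves the loss of memory, and Section~\ref{s5} treats the exit times.

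\section{Preliminaries and the main results}\label{s2}

Let $Q=(0,1)^d$ and $H=L^2(Q)$ with norm $\|\cdot\|$, and write $\|\cdot\|_q$ for the norm of $L^q(Q)$. The Dirichlet Laplacian has the semigroup $S(t)$ and satisfies $\Delta e_k=-\mu_ke_k$, where
\[
e_k(\zeta)=2^{d/2}\prod_{i=1}^d\sin(\pi k_i\zeta_i),\qquad \mu_k=\pi^2|k|^2,\qquad k\in\NN^d .
\]
The index $(1,\dots,1)$ is written $1$, and $k\le N$ means that $k_i\le N$ for all $i$. The norm of $H^{-1}$ is given by $\sum_k\langle y,e_k\rangle^2/\mu_k$. Constants $c,C>0$ may change from line to line.

Let $L_k$, $k\in\NN^d$, be independent symmetric real L\'evy processes with Gaussian variances $\sigma_k^2$ and L\'evy measures $\nu_k$. Put
\begin{equation}
\La_k:=\frac{\sigma_k^2}{\mu_k}+\int_\RR\min\Big\{1,\frac{z^2}{\mu_k}\Big\}\nu_k(\dd z),\qquad \La:=\sum_k\La_k .
\end{equation}
By the three series theorem, $\La<\infty$ if and only if $L=\sum_kL_ke_k$ converges in $H^{-1}$. Fix $\la>0$ and $f(z)=\la(z-z^3)$. For $N\in\NN$ let $X^{\e,N}(t;x)$ solve
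\begin{equation}\label{sys}
\dd X=(\Delta X+f(X))\,\dd t+\e\sum_{k\le N}e_k\,\dd L_k,\qquad X|_{\partial Q}=0,\qquad X(0)=x .
\end{equation}
For bounded $x$ this equation is solved path by path after subtracting the stochastic convolution (\cite{PZ07}, Chapter 10). The solution depends continuously on the driving path in the uniform norm. The solution for $\e=0$ is denoted by $u(t;x)$.

We use the maximum principle in the following form. If $\partial_tw=\Delta w+\la w-\la Vw+g$ with bounded $V\ge0$, then
\begin{equation}\label{mp}
|w(t)|\le e^{\la t}S(t)|w(0)|+\int_0^te^{\la(t-s)}S(t-s)|g(s)|\,\dd s .
\end{equation}
The difference $w=X-Y$ of two solutions of (\ref{sys}) solves this equation with $g=0$ and $V=X^2+XY+Y^2\ge\max\{\frac34X^2,\frac14w^2\}$. Hence the flow preserves the pointwise order, and
\begin{equation}\label{lip}
\|w(t)\|\le e^{\la t}\|w(0)\|,\qquad
\|w(t)\|_\infty\le C\min\big\{1+t^{-1/2},\ e^{\la t}t^{-d/4}\|w(0)\|\big\}.
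\end{equation}
In particular the flow extends to all $x\in H$.

\begin{thm}[The dichotomy]\label{dich}
Let $d\ge1$, $\la>0$ and $\e>0$.

i) If $\La<\infty$, then for all $x\in H$ and $t\ge0$, $X^{\e,N}(t;x)$ converges in probability in $H$ as $N\to\infty$. The limit $X=X^{\e,\infty}$ is an order preserving Markov family which satisfies (\ref{lip}), and $X(t;x)\to x$ in probability as $t\to0$. For bounded $x$ it is a weak solution: for all $l\in\NN^d$ and $t\ge0$, almost surely
\begin{equation}\label{weak}
\langle X(t),e_l\rangle=\langle x,e_l\rangle+\int_0^t\big\langle f(X(s))-\mu_lX(s),e_l\big\rangle\,\dd s+\e L_l(t).
\end{equation}
Here $f(X(s))\in H$ for almost all $s$, and the time integral converges absolutely.

ii) If $\La=\infty$, then for all $t>0$
\[
\lim_{N\to\infty}\EE\Big[\sup_{x,y\in H}\|X^{\e,N}(t;x)-X^{\e,N}(t;y)\|_\infty^2\Big]=0 .
\]
\end{thm}

Pathwise uniqueness for (\ref{weak}) is stated in Proposition~\ref{uniq}. For the exit problem we need two hypotheses.

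\medskip\noindent\textbf{(H.1) Bistability:} \textit{either $d=1$ and $\la>\pi^2$, or $d\ge2$ and $d\pi^2<\la\le(d+3)\pi^2$.}

\medskip\noindent\textbf{(H.2) Regular variation in $H^{-1}$:} \textit{$\La<\infty$, the function
\[
h(\e):=\sum_k\nu_k\big(\e|z|>\sqrt{\mu_k}\big)
\]
varies regularly at $0$ with index $\al\in(0,2)$, and the limits $p_k:=\lim_{\e\to0}\nu_k(\e|z|>\sqrt{\mu_k})/h(\e)$ exist, with $\sum_kp_k=1$ and $p_1>0$.}

\medskip We recall the deterministic picture.

\begin{prop}\label{det}
Under (H.1) every solution $u(t;x)$ converges uniformly to one of finitely many equilibria. Exactly one equilibrium $\phi^+$ is positive, and $\phi^+$ and $\phi^-=-\phi^+$ are exponentially stable. Every other equilibrium $\psi$ satisfies $\max\psi=-\min\psi$, and the principal eigenvalue of $\Delta+f'(\psi)$ is positive.
\end{prop}

For $d=1$ see \cite{CI74} and \cite{He81}, Section 5.3. For $d\ge2$ the only other equilibrium is $0$. Indeed, an equilibrium $\psi$ which changes sign is a higher eigenfunction of $-\Delta+\la\psi^2$ with eigenvalue $\la$, which forces $\la>(d+3)\pi^2$. The positive equilibrium exists and is unique by \cite{BO86}. It is stable because it is the ground state of $-\Delta+\la(\phi^+)^2-\la$, with eigenvalue $0$. Convergence follows from the gradient structure.

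Let $D^\pm:=\{x\in H\mid u(t;x)\to\phi^\pm\}$. The next proposition, proved in Section~\ref{s5}, shows that only jumps in the first mode lead from $\phi^+$ out of $D^+$.

\begin{prop}\label{geo}
Under (H.1) there is $z_*\in(0,\infty)$ such that $\phi^++ze_1\in D^+$ for $z>-z_*$ and $\phi^++ze_1\in D^-$ for $z<-z_*$. For $k\ne1$ we have $\phi^++ze_k\in D^+$ for all $z\in\RR$.
\end{prop}

\begin{defn}
Let $\TT_N:=[0,\infty)$ for $N<\infty$ and $\TT_\infty:=\mathbb{Q}\cap[0,\infty)$. The \textit{first exit time} and the \textit{characteristic rate} are
\[
\tau^N_x(\e):=\inf\{t\in\TT_N\mid X^{\e,N}(t;x)\notin D^+\},\qquad \kappa(\e):=\nu_1(\e z>z_*).
\]
\end{defn}

We use rational times for $N=\infty$ because the paths need not be c\`adl\`ag in $H$.

\begin{thm}[The exit law]\label{exit}
Assume (H.1) and (H.2). For every $\theta>-1$ and every compact $K\subset D^+$,
\[
\lim_{\e\to0}\ \sup_{1\le N\le\infty}\ \sup_{x\in K}\Big|\EE\big[\exp(-\theta\kappa(\e)\tau^N_x(\e))\big]-\frac1{1+\theta}\Big|=0 .
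\]
Moreover, for $x\in D^+$ and any choice of $N=N(\e)\le\infty$, the process $(X^{\e,N}(t/\kappa(\e);x))_{t>0}$ converges in $H$, in the sense of finite-dimensional distributions, to the Markov chain on $\{\phi^+,\phi^-\}$ which starts at $\phi^+$ and jumps at rate $1$.
\end{thm}

As an example let $L_k=b_k\ell_k$ with $b_k\ge0$, where the $\ell_k$ are $\al$-stable with L\'evy measure $|z|^{-1-\al}\dd z$. Then $\La_k$ is proportional to $(b_k/|k|)^\al$. Thus the equation is solvable exactly when $\sum_k(b_k/|k|)^\al<\infty$. If in addition $b_1>0$, then (H.2) holds and $\kappa(\e)=\al^{-1}(\e b_1/z_*)^\al$. For equal weights we can also identify the limit in the divergent case.

\begin{thm}[Cylindrical stable noise]\label{stable}
Let $d=1$, $\la>\pi^2$ and $L_k=\ell_k$ for all $k$.

i) If $1<\al<2$, then $X^{\e,\infty}$ exists and $\EE[\tau^\infty_x(\e)]\sim\al z_*^\al\e^{-\al}$ as $\e\to0$, for all $x\in D^+$.

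ii) If $0<\al\le1$, then $\lim_{N\to\infty}\EE[\sup_{x\in H}\|X^{\e,N}(t;x)\|]=0$ for all $\e,t>0$.
\end{thm}

Part $i)$ is a special case of Theorems~\ref{dich} and~\ref{exit}. Part $ii)$ is proved in Section~\ref{s4}.

\section{Jump Profiles and the Small Deviation Estimate}\label{s3}

In this section and the next we absorb $\e$ into the noise and write $X^N$ for the solution. Replacing $L$ by $\e L$ does not affect the finiteness of $\La$. The size of the noise is measured by
\[
\vv:=\sum_k\frac1{\mu_k}\Big(\sigma_k^2+\int z^2\nu_k(\dd z)\Big)\in[0,\infty].
\]
The \textit{profile} $W(t)=W(t;k,z)$ of a jump $ze_k$ is the solution of
\[
\partial_tW=\Delta W-\la W^3,\qquad W|_{\partial Q}=0,\qquad W(0)=ze_k .
\]

\begin{lem}\label{prof}
We have $\langle W(t)^3,e_l\rangle=0$ unless $k_i$ divides $l_i$ for all $i$, and
\[
\|W(t)\|_\infty\le\min\big\{2^{d/2}|z|e^{-\mu_kt},\ (2\la t)^{-1/2}\big\}.
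\]
\end{lem}

\begin{proof}
Let $z>0$. On the cell $\prod_i(0,1/k_i)$ the Dirichlet solution with initial value $ze_k$ lies between $0$ and $ze^{-\mu_kt}e_k$, and below the supersolution $(2\la t)^{-1/2}$. Odd reflection extends it to a solution on $Q$, which must be $W$. So $W^3$ is odd with respect to all hyperplanes $\zeta_i\in\mathbb{Z}/k_i$, and this gives the first assertion.
\end{proof}

The jumps with $|z|>1$ form a Poisson process of points $(s_j,k_j,z_j)$, given by time, mode and height. Put $W_j(t):=W(t-s_j;k_j,z_j)\ind\{t\ge s_j\}$. Let $Z$ be the stochastic convolution of the remaining noise. It is independent of the $W_j$. Define
\begin{equation}
P:=Z+\sum_jW_j,\qquad \Pi:=P^3-\sum_jW_j^3 .
\end{equation}
A superscript $N$ indicates that only the modes $k\le N$ are kept. Set
\[
A(t):=\sum_j\|W_j(t)\|_\infty,\qquad A_3(t):=\sum\|W_{j_1}(t)\|_\infty\|W_{j_2}(t)\|_\infty\|W_{j_3}(t)\|_\infty,
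\]
where the second sum runs over the triples whose entries are not all equal. Then
\begin{equation}\label{dom}
|P|\le|Z|+A,\qquad |\Pi|\le|Z|^3+3Z^2A+3|Z|A^2+A_3 .
\end{equation}
No single jump enters these bounds to the third power. The relevant moments are therefore
\begin{align*}
m_0(t)&:=\sum_k\min\{t,\mu_k^{-1}\}\Big(\sigma_k^2+\int_{|z|\le1}z^2\nu_k(\dd z)\Big),\\
m_i(t)&:=\sum_k\int_{|z|>1}\int_0^t\|W(s;k,z)\|_\infty^i\,\dd s\,\nu_k(\dd z),\qquad i=1,2 .
\end{align*}
Finally, let $Z^*(t,\zeta)$ be the supremum over $r\ge0$ of the values which $|Z(t,\zeta)|$ takes when the noise is switched off at time $r$.

\begin{lem}[The moment estimates]\label{mom}
We have $m_0,m_1,m_2\le C\vv$. At each time,
\[
\EE A=m_1,\qquad \EE A^2=m_1^2+m_2,\qquad \EE A_3=m_1^3+3m_1m_2 ,
\]
and for finitely many modes $\sup_\zeta\EE[(Z^*)^{2n}]\le C_n(m_0+m_0^n)$ for all $n\in\NN$.
\end{lem}

\begin{proof}
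By Lemma~\ref{prof}, $\int_0^\infty\|W\|_\infty^i\,\dd s\le C|z|^i/\mu_k$, which gives the first claim. The three identities are the multivariate Mecke formula (\cite{LP17}, Theorem 4.4). The odd cumulants of $Z(t,\zeta)$ vanish. Since the jumps are bounded by $1$ and the $e_k$ by $2^{d/2}$, its cumulant of order $2n$ is at most $C_nm_0(t)$. This bounds the moments of $Z$. For fixed $(t,\zeta)$, the value obtained by switching off the noise at time $r$ is a martingale in $r$, and Doob's inequality applies.
\end{proof}

For bounded $x$ we decompose $X^N=u+P^N+R^N$ with $u=u(\cdot\,;x)$. The remainder $R^N$ is continuous in time, $R^N(0)=0$, and
\[
\partial_tR^N=\Delta R^N+f(u+P^N+R^N)-f(u+P^N)+\Gamma^N(u),
\]
where
\[
\Gamma^N(g):=f(g+P^N)-f(g)+\la\sum_{k_j\le N}W_j^3=f'(g)P^N-3\la g(P^N)^2-\la\Pi^N .
\]
Similarly, $R^N-R^M$ solves the heat equation with the right-hand side
\[
f(u+P^N+R^N)-f(u+P^N+R^M)+(\Gamma^N-\Gamma^M)(u+R^M).
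\]
Thus (\ref{mp}) yields, for all $q\ge1$,
\begin{align}
\sup_{t\le T}\|R^N(t)\|_q&\le e^{\la T}\int_0^T\|\Gamma^N(u)\|_q\,\dd s,\label{R1}\\
\sup_{t\le T}\|R^N(t)-R^M(t)\|_q&\le e^{\la T}\int_0^T\|(\Gamma^N-\Gamma^M)(u+R^M)\|_q\,\dd s .\label{R2}
\end{align}

\begin{proof}[Proof of Theorem~\ref{dich} i)]
Fix $T$. Since $\La<\infty$, the probability of a jump with $|z|>a\sqrt{\mu_k}$ in $[0,T]$ tends to $0$ as $a\to\infty$. Removing these jumps makes $\vv$ finite. We may therefore assume $\vv<\infty$.

Lemma~\ref{mom}, applied to the modes between two levels, shows that $Z^N(t)$ converges in $L^q(\Omega\times Q)$ for all $q<\infty$, uniformly in $t\le T$. The sums over jumps which occur in $P$, $P^2$ and $\Pi$ are dominated by $A$, $A^2$ and $A_3$. By independence and dominated convergence, $P^N$, $(P^N)^2$ and $\Pi^N$ converge to $P$, $P^2$ and $\Pi$ in $L^1(\Omega\times[0,T];L^q)$. Also $P^N(t)\to P(t)$ in $L^1(\Omega;L^q)$ for each $t$.

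Let $x$ be bounded. By (\ref{R1}), $R^N$ is bounded in probability in $C([0,T];L^q)$ for all $q<\infty$. By (\ref{R2}) and H\"older's inequality it is a Cauchy sequence in probability in these spaces. Call the limit $R$, and put $g:=u+R$ and $X:=g+P$. Then $X^N(t)\to X(t)$ in probability in $L^q$ for each $t$. Moreover $X(t)\to x$ as $t\to0$, because $R(0)=0$ and $m_0(t),m_1(t)\to0$. The bound (\ref{lip}) is uniform in $N$. It extends both convergences to $x\in H$, and it allows us to pass to the limit in the flow property, which gives the Markov property. Order preservation and (\ref{lip}) are inherited by the limit.

It remains to check (\ref{weak}). In probability in $L^1(0,T;L^q)$ we have $X^N\to X$ and
\begin{equation}\label{cube}
(X^N)^3-\sum_{k_j\le N}W_j^3\ \longrightarrow\ g^3+3g^2P+3gP^2+\Pi=X^3-\sum_jW_j^3 .
\end{equation}
The last series converges uniformly on $Q$ for almost every time, since $\EE A<\infty$. By Lemma~\ref{prof}, only finitely many of the $W_j^3$ with $s_j\le T$ have a component along $e_l$. So we may let $N\to\infty$ in the weak form of (\ref{sys}).
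\end{proof}

\begin{prop}\label{uniq}
Let $\La<\infty$ and let $x$ be bounded. Almost surely, $X$ is the only function in $L^1((0,T)\times Q)$ which satisfies (\ref{weak}) for all $l$ and almost all $t\le T$, and for which $X^3-\sum_jW_j^3\in L^1((0,T)\times Q)$.
\end{prop}

\begin{proof}
$X$ has these properties by (\ref{cube}). If $Y$ has them too, then $f(X)-f(Y)$ is integrable, and $w=X-Y$ equals $\int_0^tS(t-s)(f(X)-f(Y))\,\dd s$. Kato's inequality gives
\[
\|w(t)\|_1\le\int_0^t\!\int_Q(f(X)-f(Y))\,\mathrm{sgn}\,w\le\la\int_0^t\|w(s)\|_1\,\dd s ,
\]
so $w=0$.
\end{proof}

\begin{rem}
In the setting of Theorem~\ref{stable} with $1<\al\le3/2$, $X^3$ itself is not integrable. Indeed, $|\sum_jW_j^3|\ge\sum_j|W_j|^3-2A_3$. For $|z|\le2k$, Lemma~\ref{prof} and comparison on a cell give $|W|\ge c|z|e^{-\mu_kt}|e_k|$. Hence every jump with $k^{2/3}<|z|\le2k^{2/3}$ before time $T/2$ contributes at least $c$ to $\int_0^T\|W_j\|_3^3\,\dd t$. There are infinitely many such jumps, since $\sum_kk^{-2\al/3}=\infty$.
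\end{rem}

Under small noise $X^N$ need not stay uniformly close to $u$, because jumps which are small in $H^{-1}$ may be huge in $H$. We control instead the state which the deterministic flow produces from $X^N(t)$ at a fixed later time. This is enough to decide whether $X^N(t)$ belongs to $D^+$.

\begin{prop}[The small deviation estimate]\label{small}
For all $a,T>0$ there is $C>0$ with the following property. If $\vv\le1$, $N<\infty$, $\|x\|\le a$, $T'\le T$ and $\delta\in(0,1)$, then
\[
\PP\Big(\sup_{t\le T'}\big\|u(T'-t;X^N(t;x))-u(T';x)\big\|>\delta\Big)\le C\,\frac{\vv}{\delta^2}.
\]
\end{prop}

\begin{proof}
By (\ref{lip}) we may take $x$ bounded. The function $u(T'-t;X^N(t;x))$ is the solution at time $T'$ for the noise switched off at time $t$. We apply (\ref{dom}) and (\ref{R1}) to this noise. The supremum is then at most
\[
\|Z^*(T')\|+A(T')+C\int_0^{T'}(\|G_1\|+\|G_2\|)\,\dd s,
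\]
where
\begin{align*}
G_1&=(1+u^2)Z^*+|u|(Z^*)^2+(Z^*)^3,\\
G_2&=(1+u^2+(Z^*)^2)A+(|u|+Z^*)A^2+A_3 .
\end{align*}
By (\ref{lip}), $\|u(s)^2\|\le\|u(s)\|_\infty\|u(s)\|\le C(1+s^{-1/2})$. Lemma~\ref{mom} and the independence of $Z^*$ and the $W_j$ give
\[
(\EE\|G_1(s)\|^2)^{1/2}\le C(1+s^{-1/2})\sqrt{\vv},\qquad \EE\|G_2(s)\|\le C(1+s^{-1/2})\vv .
\]
We conclude by Chebyshev's inequality for the terms with $Z^*(T')$ and $G_1$, and by Markov's inequality for the other two.
\end{proof}

\section{The Loss of Memory under Rough Noise}\label{s4}

This section shows that enough noise in the high modes contracts distances by a fixed factor in an arbitrarily short time. For $t\in(0,1]$ put
\[
\omega_k(t):=\prod_{i=1}^d\min\{1,k_i^2t\},\qquad \La^N(t):=t\sum_{k\le N:\ t\omega_k(t)\mu_k\ge1}\omega_k(t)\La_k .
\]

\begin{prop}[The contraction estimate]\label{contr}
There are $c_0\in(0,1)$ and $C_0>0$, depending only on $d$ and $\la$, such that $\La^N(t)>C_0$ implies
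\[
\EE\|X^N(t;x)-X^N(t;y)\|^2\le(1-c_0)e^{2\la t}\|x-y\|^2\qquad\text{for all }x,y\in H .
\]
\end{prop}

\begin{proof}
We may assume that $x,y$ are continuous and vanish on $\partial Q$. We may also assume that the $L_k$ are compound Poisson processes. To see this, delete the jumps smaller than $1/n$ and replace the Brownian parts by symmetric walks with steps $\sigma_k/\sqrt n$ and rate $n$. The numbers $\La_k$ converge, and on a suitable probability space the paths converge uniformly on $[0,t]$. By (\ref{lip}) the asserted inequality passes to the limit.

Extend all solutions to $\RR^d$ as odd $2$-periodic functions of each variable, and write $X(s,\zeta)$ for $X^N(s;x)(\zeta)$. Let $B$ be a Brownian motion with generator $\Delta$, started at $\zeta$ and independent of the noise. Put
\[
I_s:=\int_0^sX(\rho,B_\rho)^2\,\dd\rho .
\]
Apply the Feynman-Kac formula and Jensen's inequality to the difference of the two solutions, recall that $V\ge\frac34X^2$, and reverse time on the torus. This gives
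\[
\EE\|X^N(t;x)-X^N(t;y)\|^2\le e^{2\la t}\|x-y\|^2\sup_\zeta\EE\big[e^{-3\la I_t/2}\big].
\]
It is therefore enough to find $\eta>0$ such that $\EE[1\wedge I_t]>\eta^8$ for all $\zeta$. Fix $\zeta$ and $\eta\le1/4$, and suppose on the contrary that
\begin{equation}\label{contra}
\EE[1\wedge I_t]\le\eta^8 .
\end{equation}
We shall show that the solution then responds almost linearly to each jump, and that the sum of these responses is too large. All constants below depend only on $d$ and $\la$, and $|\cdot|_q$ denotes the norm of $L^q(\PP)$.

Let $\chi_s:=(1-\sqrt{I_s})_+$, and put
\[
G_s:=X(s,B_s)\chi_s,\qquad \tilde G_s:=X(s,B_s)\ind\{I_s\le4\}.
\]
Since $\dd I_s=X(s,B_s)^2\,\dd s$, we have
\begin{equation}\label{budget}
\int_0^tG_s^2\,\dd s\le1,\qquad\int_0^t\tilde G_s^2\,\dd s\le4 .
\end{equation}
Hence the set $\Sigma$ of all $s\in[t/2,t]$ with $\EE\tilde G_s^2\le16/t$ has measure at least $t/4$. Fix $s\in\Sigma$, a mode $k$ which occurs in $\La^N(t)$, a height $z$, and a time $r\in(s-\ell,s)$, where
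\[
\ell=\ell(k,z):=\frac{\eta^2}{\mu_k+z^2}.
\]
Note that $\ell\le\eta^2t\,\omega_k(t)\le s/8$. Put
\[
a_k^2:=\prod_i\min\{1,\sin^2(\pi k_i\zeta_i)+k_i^2t\}\ \ge\ \omega_k(t).
\]

\paragraph{Claim 1:} For $\rho\in[t/2,2t]$ we have $ca_k\le|e_k(B_\rho)|_2\le|e_k(B_\rho)|_4\le Ca_k$.

The coordinates of $B$ are independent, so we may take $d=1$. For the upper bound use $|\sin\pi kB_\rho|\le\min\{1,|\sin\pi k\zeta|+\pi k|B_\rho-\zeta|\}$. The lower bound follows from
\[
\EE\sin^2(\pi kB_\rho)=e^{-b}\sin^2(\pi k\zeta)+\tfrac12(1-e^{-b}),\qquad b=4\pi^2k^2\rho .
\]

\paragraph{Claim 2:} Let $\hat B$ be a Brownian motion started at $B_s$, with increments independent of $B$ and the noise. Then $J:=\int_r^sX(\rho,\hat B_{s-\rho})^2\,\dd\rho$ satisfies $\EE[1\wedge J]\le C\eta^4$.

Let $\gamma_s$ be the heat kernel of $\RR^d$. Given their endpoints $\xi'$ and $\xi$, the paths $(\hat B_{s-\rho})_{r\le\rho\le s}$ and $(B_\rho)_{r\le\rho\le s}$ are both Brownian bridges. The law of the first thus has the density $\Phi=\gamma_s(\xi-\zeta)/\gamma_r(\xi'-\zeta)$ with respect to the law of the second. Since $\gamma_s^2=(8\pi s)^{-d/2}\gamma_{s/2}$ and $r\ge7s/8$,
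\[
\EE\Phi^2=(8\pi s)^{-d/2}\int_{\RR^d}\frac{\gamma_{3s/2-r}(\xi')}{\gamma_r(\xi')}\,\dd\xi'\le C .
\]
The claim follows from the Cauchy-Schwarz inequality and (\ref{contra}).

\paragraph{Claim 3:} Add the jump $ze_k$ at time $r$ to the noise, and mark the resulting quantities by a prime. If $\eta$ is small enough, then
\[
|G_s'-G_s-ze_k(B_s)|_2\le C\eta|z|a_k .
\]

The difference $w=X'-X$ vanishes before time $r$. Afterwards it solves $\partial_tw=\Delta w+\la w-\la Vw$ with $w(r)=ze_k$ and $0\le V\le5X^2+3w^2$. By (\ref{mp}), $|w|\le C|z|$ on $[r,s]$. Consequently
\[
\big|\sqrt{I_s'}-\sqrt{I_s}\big|\le C|z|\sqrt\ell\le C\eta\le1
\]
for small $\eta$. We write
\[
G_s'-G_s-ze_k(B_s)=\big(w(s,B_s)-ze_k(B_s)\big)\chi_s'-ze_k(B_s)(1-\chi_s')+X(s,B_s)(\chi_s'-\chi_s)
\]
and estimate the three terms.

By the Feynman-Kac formula, $w(s,B_s)$ is the average over $\hat B$ of
\[
ze_k(\hat B_{s-r})\exp\Big(\la\int_r^s\big(1-V(\rho,\hat B_{s-\rho})\big)\dd\rho\Big).
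\]
Since $(1+z^2)\ell\le\eta^2$, the exponential differs from $1$ by at most $C(\eta^2+1\wedge J)$. Without it the average is $ze^{-\mu_k(s-r)}e_k(B_s)$, and $\mu_k(s-r)\le\eta^2$. Now $\hat B_{s-r}$ has the law of $B_{2s-r}$. By H\"older's inequality and Claims 1 and 2, the first term has norm at most
\[
C|z|a_k\big(\eta^2+|1\wedge J|_4\big)\le C\eta|z|a_k .
\]
For the second term, $1-\chi_s'\le1\wedge\sqrt{I_t}+C\eta$, and $|1\wedge\sqrt{I_t}|_4\le\eta^2$ by (\ref{contra}). Claim 1 gives the same bound. The third term vanishes if $I_s>4$, so its modulus is at most $C|z|\sqrt\ell\,|\tilde G_s|$. As $s\in\Sigma$, its norm is at most $C|z|\sqrt{\ell/t}\le C\eta|z|a_k$. This proves Claim 3.

\medskip
Conditioning on $B$ is a contraction of $L^2(\PP)$ which fixes $e_k(B_s)$. By Claims 1 and 3 we can thus fix $\eta$, depending only on $d$ and $\la$, such that
\[
\EE\big[(\EE[G_s'-G_s\mid B])^2\big]\ge cz^2\omega_k(t).
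\]
A square integrable functional $G$ of a Poisson process with intensity measure $m$ satisfies Bessel's inequality
\[
\EE G^2\ge\int(\EE[G^{+p}-G])^2\,m(\dd p),
\]
where $G^{+p}$ is its value after adding the point $p$. This is the first term of the Fock space isometry (\cite{LP17}, Theorem 18.6). We apply it to $G_s$ conditionally on $B$, and integrate only over the points $(r,k,z)$ considered above. For $s\in\Sigma$ we obtain
\[
\EE G_s^2\ge c\sum_k\omega_k(t)\int z^2\ell(k,z)\,\nu_k(\dd z)\ge\frac{c\eta^2}{2t}\La^N(t),
\]
with the sum taken over the modes in $\La^N(t)$. Integration over $\Sigma$ and (\ref{budget}) give $\La^N(t)\le8/(c\eta^2)=:C_0$. Hence (\ref{contra}) is impossible if $\La^N(t)>C_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{dich} ii)]
For fixed $t\le1$ we have $\omega_k(t)\ge t^d$. So $\La=\infty$ implies $\La^N(t)\to\infty$. For arbitrary $t>0$ divide $[0,t]$ into $n\ge t$ equal parts. Proposition~\ref{contr} and the Markov property give
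\[
\limsup_{N\to\infty}\ \sup_{x\ne y}\frac{\EE\|X^N(t;x)-X^N(t;y)\|^2}{\|x-y\|^2}\le(1-c_0)^ne^{2\la t}.
\]
As $n$ is arbitrary, the left-hand side is $0$. By (\ref{lip}), at time $t/3$ all solutions lie between $X^N(t/3;0)\pm C(1+t^{-1/2})$. Start two solutions from these bounds. Their distance tends to $0$ in $L^2(\Omega;H)$ at time $2t/3$, and hence by (\ref{lip}) in $L^2(\Omega;L^\infty)$ at time $t$. All other solutions lie between them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{stable} ii)]
Here $\La_k=ck^{-\al}$ and $H_N:=\sum_{k\le N}k^{-\al}\to\infty$. Constants may depend on $\al$ and $\e$. By Theorem~\ref{dich} $ii)$ it suffices to treat $x=0$. Put $t_N:=t/\lceil tH_N/C_1\rceil$, so that $t_NH_N\to C_1$. Every mode $t_N^{-1/2}\le k\le N$ occurs in $\La^N(t_N)$ with $\omega_k=1$. Hence $\La^N(t_N)\ge ct_N(H_N-t_N^{-1/2})>C_0$ for large $C_1$ and $N$. Proposition~\ref{contr} and the Markov property then give
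\[
\EE\|X^N(s+t_N;0)\|\le(1-c_0/4)\,\EE\|X^N(s;0)\|+\EE\|X^N(t_N;0)\|
\]
for all $s\ge0$. So it remains to show that $\EE\|X^N(t_N;0)\|\to0$.

Interpolating the two bounds of Lemma~\ref{prof} we find, for $0<b\le1$,
\[
\int_0^\infty\|W\|_\infty\,\dd s\le C|z|^bk^{-1-b},\qquad\int_0^\infty\|W\|_\infty^2\,\dd s\le C(|z|/k)^{2b}.
\]
The first bound with $b=\al/4$ shows that $m_1(\infty)<\infty$ for the full noise. Also $m_0(\infty)<\infty$. Thus $m_0(t_N),m_1(t_N)\to0$. The second bound, with $b=1$ for $|z|\le k$ and $b=\al/4$ otherwise, shows that $m_2\le CH_N$ for the first $N$ modes. Now (\ref{dom}), (\ref{R1}) with $u=0$, and Lemma~\ref{mom} yield
\[
\EE\|X^N(t_N;0)\|\le C\big(m_0(t_N)^{1/2}+m_1(t_N)\big)(1+t_NH_N)\longrightarrow0 .\qedhere
\]
\end{proof}

\section{Asymptotic first exit times}\label{s5}

We assume (H.1) and (H.2), restore the factor $\e$, and abbreviate $X=X^{\e,N}$ and $\kappa=\kappa(\e)$. We first locate the jumps which cause an exit and estimate their probability on a time interval of fixed length. We then iterate this estimate.

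\subsection{Estimates of Exit Events by Large Jumps}

By Proposition~\ref{det} and (\ref{lip}) there is $\delta\in(0,1)$ such that, on the closed balls $U^\pm\subset H$ of radius $\delta$ about $\phi^\pm$,
\begin{equation}\label{stab}
\|u(t;x)-\phi^\pm\|\le Ce^{-ct}\|x-\phi^\pm\| .
\end{equation}
In particular $D^\pm$ are open. Fix an integer $T_0$ such that the left-hand side is at most $\delta/2$ for $t\ge T_0$ and $x\in U^\pm$. The open sets $\{y\mid\min_{t\le n}\|u(t;y)-\phi^\pm\|<\delta\}$ increase to $D^\pm$. Hence for every compact $K\subset D^\pm$ there are an integer $T_1$ and $\delta'\in(0,\delta)$ such that
\begin{equation}\label{relax}
\|u(t;y)-\phi^\pm\|\le\delta/2\qquad\text{for }t\ge T_1\text{ and }\mathrm{dist}(y,K)\le\delta'.
\end{equation}
If $x\in D^+$ and $y\ge x$, then $y\in D^+$, since $\phi^+$ is the only positive equilibrium. The next lemma is of a kind familiar from monotone dynamical systems (\cite{Hi88}).

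\begin{lem}\label{order}
If $x\le y$ are bounded and $x\ne y$, then $x\in D^-$ or $y\in D^+$.
\end{lem}

\begin{proof}
Otherwise the limits $\psi\le\psi'$ of the two solutions both differ from $\phi^\pm$. Since $\max\psi=-\min\psi$ and $\max\psi'=-\min\psi'$, their maxima agree. So either both vanish or they touch in $Q$, and $\psi=\psi'$ by the strong maximum principle. The difference $w=u(\cdot\,;y)-u(\cdot\,;x)$ is positive for $t>0$. It solves $\partial_tw=\Delta w+b(t)w$, where $b(t)\to f'(\psi)$ uniformly. Let $\varphi>0$ be the principal eigenfunction of $\Delta+f'(\psi)$. Its eigenvalue is positive, so $\langle w(t),\varphi\rangle$ increases for large $t$. This contradicts $w(t)\to0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{geo}]
For $k\ne1$ the solution $u(t;ze_k)$ vanishes on an interior hyperplane for all $t$, by the reflection argument of Lemma~\ref{prof}. So $ze_k\notin D^-$, and Lemma~\ref{order} gives $\phi^++ze_k\in D^+$.

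By (\ref{mp}), $\phi^+\le e^\la S(1)\phi^+\le Ce_1$. Thus $\phi^++ze_1\le\phi^-$ for $z\le-2C$. The set $\{z\mid\phi^++ze_1\in D^+\}$ is therefore an open half-line $(-z_*,\infty)$ with $0<z_*<\infty$. For $z<-z_*$ apply Lemma~\ref{order} with $x=\phi^++ze_1$ and $y=\phi^+-z_*e_1$.
\end{proof}

By (H.2), for all $k$ and $a>0$,
\begin{equation}\label{tails}
\frac{\nu_k(\e|z|>a\sqrt{\mu_k})}{h(\e)}\to p_ka^{-\al},\qquad\frac{\kappa(\e)}{h(\e)}\to\frac{p_1}2\Big(\frac{\sqrt{\mu_1}}{z_*}\Big)^\al>0 .
\end{equation}
Given $0<\eta<z_*/\sqrt{\mu_1}$, we call a jump \textit{large} if $\e|z|>\eta\sqrt{\mu_k}$. Large jumps arrive at the rate $\beta_\e=h(\e/\eta)\sim\eta^{-\al}h(\e)$. A large jump changes the solution by $\Xi:=\e ze_k\ind\{k\le N\}$. Let $Y$ be the solution driven by the rest of $\e L$. By Karamata's theorem (\cite{BGT87}, Section 1.6), and since $\e^2=o(h(\e))$, this rest has
\begin{equation}\label{kara}
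\vv\sim\frac\al{2-\al}\,\eta^{2-\al}h(\e).
\end{equation}
Both $\beta_\e$ and $\vv$ tend to $0$. So Proposition~\ref{small} shows that
\begin{equation}\label{lln}
\sup_{t\in(\TT_N\cap[0,T'])\cup\{T'\}}\|u(T'-t;X(t;x))-u(T';x)\|\to0\quad\text{in probability}
\end{equation}
as $\e\to0$, uniformly in $N$ and in bounded sets of $x$ and $T'$. The case $N=\infty$ follows by passing to a subsequence which converges almost surely at the countably many times involved.

\begin{lem}[The exit events on one time interval]\label{block}
For every $c_1\in(0,1)$ there are an integer $T$ and $\e_0>0$ such that for all $\e\le\e_0$, $N\le\infty$ and $x\in U^+$
\begin{align*}
i)&\quad\PP\big(X(t;x)\in D^+\text{ for all }t\in\TT_N\cap[0,T],\ X(T;x)\in U^+\big)\ge1-(1+c_1)T\kappa,\\
ii)&\quad\PP\big(X(T;x)\in U^-\big)\ge(1-c_1)T\kappa .
\end{align*}
\end{lem}

\begin{proof}
We prove $i)$ with $D^+$ replaced by its closed subset
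\[
F:=\{y\mid u(t;y)\in U^+\text{ for some }t\le T\}.
\]
Both events are then defined by closed conditions, and $N=\infty$ follows by passing to the limit. So let $N<\infty$. We choose the parameters in the order $\eta$, $M$, $T_1$, $T$, $\e_0$.

\paragraph{Claim 1:} There is $\eta$ such that, for every multiple $T$ of $T_0$ and small $\e$, we have $Y(t)\in F$ on $[0,T]$ and $Y(T)\in U^+$ outside an event of probability $c_1T\kappa/4$.

Apply Proposition~\ref{small} with horizon $T_0$ and distance $\delta/2$. Outside an event of probability $C\vv$ we get $u(T_0-t;Y(t))\in U^+$ for all $t\le T_0$, and in particular $Y(T_0)\in U^+$. By the Markov property, (\ref{tails}) and (\ref{kara}), the failure probability on $[0,T]$ is at most $CT\eta^{2-\al}\kappa$. Here $C$ depends neither on $\eta$ nor on $T$, so a small $\eta$ will do.

\paragraph{Claim 2:} There are compact sets $K^\pm\subset H$ with $\phi^++K^\pm\subset D^\pm$ such that for small $\e$
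\[
\beta_\e\PP(\Xi\notin K^+)\le(1+c_1/4)\kappa,\qquad\beta_\e\PP(\Xi\in K^-)\ge(1-c_1/4)\kappa .
\]

For a large integer $M$ take
\begin{align*}
K^+&:=\{ze_k\mid k\le M,\ |z|\le M\sqrt{\mu_k}\}\setminus\{ze_1\mid z<-z_*+1/M\},\\
K^-&:=\{ze_1\mid-M\le z\le-z_*-1/M\}.
\end{align*}
The inclusions hold by Proposition~\ref{geo}, and $0\in K^+$. By (\ref{tails}) and $\sum_kp_k=1$,
\[
\limsup_{\e\to0}\frac{\beta_\e\PP(\Xi\notin K^+)}{h(\e)}\le\frac{p_1}2\Big(\frac{\sqrt{\mu_1}}{z_*-1/M}\Big)^\al+M^{-\al}+\eta^{-\al}\sum_{k\not\le M}p_k ,
\]
uniformly in $N$. As $M\to\infty$ the right-hand side tends to $\lim\kappa/h$. The limit of $\beta_\e\PP(\Xi\in K^-)/h(\e)$ does the same, again by (\ref{tails}).

\medskip
Take $T_1$ and $\delta'$ from (\ref{relax}) for the two sets $\phi^++K^\pm$. Enlarge $T_1$ so that $\|u(t;x)-\phi^+\|\le\delta'/2$ for $t\ge T_1$ and $x\in U^+$. Since $\beta_\e/\kappa$ is bounded, we can choose a multiple $T>2T_1$ of $T_0$ with $2T_1\beta_\e\le c_1T\kappa/4$ for small $\e$.

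\paragraph{Claim 3:} Condition on exactly one large jump in $[0,T]$, at a time $s\in[T_1,T-T_1]$ and with $\Xi\in K^\pm$. With probability $1-o(1)$, uniformly in $s$, $\Xi$, $x$ and $N$, we have $X(T)\in U^\pm$ and, if $\Xi\in K^+$, also $X(t)\in F$ on $[0,T]$.

The small jumps are independent of the large ones. By Proposition~\ref{small} on $[0,s]$, with probability $1-o(1)$ we have $\|u(s-t;Y(t))-\phi^+\|\le\delta'$ for all $t\le s$. Then $X(t)=Y(t)\in F$ for $t<s$, and $X(s)$ lies within $\delta'$ of $\phi^++K^\pm$. By (\ref{relax}) and Proposition~\ref{small} on $[s,T]$, with probability $1-o(1)$ we then have $u(T-t;X(t))\in U^\pm$ for all $t\in[s,T]$.

\medskip
Two or more large jumps occur in $[0,T]$ with probability $O(\beta_\e^2)=o(\kappa)$. Combining the claims, the event in $i)$ fails with probability at most
\[
c_1T\kappa/4+2T_1\beta_\e+T\beta_\e\PP(\Xi\notin K^+)+o(\kappa)\le(1+3c_1/4)T\kappa+o(\kappa).
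\]
The event in $ii)$ has probability at least
\[
(T-2T_1)\beta_\e\PP(\Xi\in K^-)(1-o(1))\ge(1-c_1/2)T\kappa(1-o(1)).\qedhere
\]
\end{proof}

\subsection{Asymptotic Exit Times from the Full Domain of Attraction}

\begin{proof}[Proof of Theorem~\ref{exit}]
All limits below are uniform in $N\le\infty$.

\paragraph{Claim 1:} $\kappa\tau^N_x(\e)$ converges in law to a unit exponential variable, uniformly for $x\in U^+$ and for $x\in K$.

Let $x\in U^+$ and put $a:=1-(1+c_1)T\kappa$. Lemma~\ref{block} and the Markov property give
\[
\PP(\tau^N_x\ge nT)\ge a^n,\qquad\PP(\tau^N_x\le nT)\ge(1-c_1)T\kappa\sum_{m<n}a^m=\frac{1-c_1}{1+c_1}(1-a^n).
\]
For the second inequality we add the probabilities of the disjoint events that $m$ intervals of type $i)$ are followed by one of type $ii)$. If $nT\kappa\to t$, then $a^n\to e^{-(1+c_1)t}$. Since $c_1$ is arbitrary, the claim holds on $U^+$.

Now let $x$ be in $K$, or within the distance $\delta'$ of $K$ given by (\ref{relax}). By (\ref{relax}) and (\ref{lln}), with probability tending to $1$ the solution stays in $D^+$ up to the fixed time $T_1$ and is then in $U^+$. This reduces the claim to the previous case.

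\paragraph{Claim 2:} As $\e\to0$, we have $\PP(\kappa\tau^N_x>n)\le(e^{-1}+o(1))^n$, uniformly in $x\in H$ and $n\in\NN$.

For integer $m$ let $\pi(m)$ be the supremum over $x\in H$ of the probability that $X(t;x)\in D^+$ for all $t\in\TT_N\cap[0,m]$. By the Markov property $\pi$ is submultiplicative. So it suffices to show $\pi(\lfloor1/\kappa\rfloor)\le e^{-1}+o(1)$.

By (\ref{lip}) there is $C_2>0$ with $X(1;x)\le X(1;0)+C_2$ for all $x$. The constant function $C_2$ belongs to $D^+$ by Lemma~\ref{order}, and $X(1;0)\to0$ in probability by (\ref{lln}). Start a second solution at time $1$ from $X(1;0)+C_2$. By the proof of Claim 1, applied to $K=\{C_2\}$, it stays in $D^+$ until time $\lfloor1/\kappa\rfloor$ with probability $e^{-1}+o(1)$. It lies above $X(\cdot\,;x)$, so it belongs to $D^+$ whenever $X(\cdot\,;x)$ does. This proves the claim.

\medskip
For $\theta>-1$, Claim 2 makes the variables $\exp(-\theta\kappa\tau^N_x)$ uniformly integrable for small $\e$. Together with Claim 1 this proves the convergence of the Laplace transforms.

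It remains to identify the limiting chain. As in Claim 1 we may start in $U^+$. By symmetry, Lemma~\ref{block} also holds with the signs exchanged. We can therefore couple $X$ with a chain $(\iota_n)$ on $\{+,-\}$ which changes its sign with probability $T\kappa$, in such a way that the relation $X(nT)\in U^{\iota_n}$ breaks down with probability at most $2c_1T\kappa$ in each step. Up to time $t/\kappa$ it breaks down with probability at most $2c_1t+o(1)$. On the time scale $1/\kappa$ the chain converges to the two-state chain with rate $1$.

Given times $t_i>0$ and $T_2>0$, choose $n_i$ with $T_2\le t_i/\kappa-n_iT<T_2+T$. By (\ref{stab}) and (\ref{lln}), outside the above event and one of probability $o(1)$, each $X(t_i/\kappa)$ lies within $Ce^{-cT_2}$ of $\phi^{\iota_{n_i}}$. We let first $\e\to0$, then $T_2\to\infty$, and finally $c_1\to0$.
\end{proof}

\end{document}
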